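\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathrm U}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S_1}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}

\title[Product and Uniqueness Theorems for Cyclic P\'olya Ensembles]
{Elementary Proofs of the Product and Uniqueness Theorems for Cyclic P\'olya Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of the two main theorems of Kieburg, Li, Zhang and
Forrester on cyclic P\'olya ensembles: the description of their products, and
the uniqueness of their weights. No representation theory and no inversion
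theorem on $\U(N)$ is used. Uniqueness is reduced to the fact that a polynomial
of degree $N$ cannot have $N+1$ zeros. All parts of the product theorem,
degenerate spectra included, are read off from one identity. This identity rests
on the fact that a matrix is diagonal when it and its adjoint are both upper
triangular.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

P\'olya ensembles are random matrices whose determinantal spectral densities
keep their form under independent sums or products. They were found for products
of complex matrices~\cite{KK} and for sums of Hermitian matrices~\cite{KR}, and
were treated in a unified way in~\cite{FKK}, each time by means of a spherical
transform. Kieburg, Li, Zhang and Forrester~\cite{KLZF} extended the theory to
the unitary group $\U(N)$, using the transform set up in~\cite{ZKF}. Their cyclic
P\'olya ensembles have an eigenvalue density proportional to
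\begin{equation}
\Delta(z)\det[D^{b-1}\omega(z_a)]_{a,b=1,\ldots,N},\qquad
\Delta(z)=\prod_{a<b}(z_b-z_a),\qquad D=-z\partial_z .
\end{equation}
Here $\omega$ is a weight on the unit circle $\Sone$, subject to the conditions
of Definition~\ref{def:ensembles}. Its Laurent coefficients are
$u_s=\int z^s\omega(z)\,dm(z)$, $s\in\Z$, where $m$ is the uniform probability
measure on $\Sone$. The same letter will denote the uniform probability measure
on $\Sone^N$.

Two theorems are named as main results in~\cite{KLZF}. The first,
\cite[Theorem~7]{KLZF}, gives the eigenvalue density of a cyclic P\'olya matrix
multiplied by a cyclic polynomial ensemble, by a second cyclic P\'olya matrix, or
by a matrix with fixed spectrum. It is Theorem~\ref{thm:products} below. The
second, \cite[Theorem~1]{KLZF}, is the following. We need the hypothesis on $s_0$
for only one of the two weights.

\begin{theorem}[Uniqueness of the Weight]\label{thm:unique}
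Let $\omega_1$ and $\omega_2$ be the weights of two cyclic P\'olya ensembles on
$\U(N)$ with the same eigenvalue density. Suppose that $\omega_1$ has a non-zero
Laurent coefficient at some $s_0\notin\{0,\ldots,N-1\}$. Then
$\omega_1=C\omega_2$ almost everywhere for a real constant $C\ne0$, and $C>0$ if
$N$ is odd.
\end{theorem}

The proofs in~\cite{KLZF} pass through the spherical transform, as does the later
account of the closure under products in~\cite[\S3]{FKLZ}. We know of no others.
For products, that route quotes Weyl's character and dimension formulas, the
factorisation formula for irreducible characters, and the invertibility of the
transform. Uniqueness is then obtained from the computed transform by comparing
ratios of coefficients, separately for odd and even $N$.

Our proof of Theorem~\ref{thm:unique}, in subsection~\ref{sec:unique}, needs only
the definitions. The density fixes the span of
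$\omega,D\omega,\ldots,D^{N-1}\omega$, and a count of zeros locates $\omega$ in
this span. For products we prove the identity
\begin{equation}\label{key}
\Delta(x)\,\E F(Ux)=\frac{1}{u_0\cdots u_{N-1}}
\int\Delta(z)F(z)\prod_{b=1}^N\omega(z_b/x_b)\,dm(z).
\end{equation}
Here $U$ is a cyclic P\'olya matrix with weight $\omega$, the matrix $x$ is
diagonal and unitary, and $F$ is a symmetric Laurent polynomial in the
eigenvalues. Thus, once the factor $\Delta$ is included, multiplying by $U$
convolves each eigenvalue separately with $\omega$. Beyond basic algebra and
calculus we use two facts. A finite measure on a torus is determined by its
Fourier coefficients, and the eigenvalues of a Haar unitary matrix have the
density $|\Delta|^2/N!$ with respect to $m$ \cite[Ch.~2]{Forrester}.

Several ideas are borrowed. The conclusion of Proposition~\ref{prop:diagonal} is
classical, being a form of the factorisation formula, and the eigenvalue
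$\lambda_s$ in it is the spherical transform of~\cite{KLZF}. We prove it directly
by adapting the approach of Saw~\cite{Saw} and Takemura~\cite[Ch.~3]{Takemura} to
zonal polynomials, in which an expectation operator acts triangularly on
symmetric polynomials. Combining triangularity with adjointness is familiar from
Macdonald~\cite[Ch.~VI]{Macdonald}. Identity~\eqref{key} is close in spirit to
the derivative principles of~\cite{KZ}. The first step in the proof of
Theorem~\ref{thm:unique} is the standard fact that a non-zero exterior product
determines the span of its factors.

\section{Cyclic P\'olya Ensembles on $\U(N)$}

Subsection~\ref{sec:def} recalls the ensembles and describes them by test
functions. In subsection~\ref{sec:average} we diagonalise the average over an
invariant matrix, and in subsection~\ref{sec:products} we deduce~\eqref{key} and
the product theorem. Subsection~\ref{sec:unique}, on uniqueness, can be read
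directly after subsection~\ref{sec:def}.

\subsection{The Ensembles and their Test Functions}\label{sec:def}

A random matrix $U\in\U(N)$ is called invariant if $VUV^{-1}$ has the law of $U$
for each fixed $V\in\U(N)$. Inverses and independent products of invariant
matrices are invariant. Eigenvalues are listed in uniformly random order, and
their densities refer to $m$. The following definitions are from~\cite{KLZF}; see
also Remark~\ref{rem:real}.

\begin{definition}[Cyclic Polynomial and P\'olya Ensembles]\label{def:ensembles}
An invariant matrix is a cyclic polynomial ensemble with weights
$w_1,\ldots,w_N\in L^1(\Sone)$ if, for some constant $c$, its eigenvalues have
the density
\begin{equation}\label{density}
\frac{c}{N!}\,\Delta(z)\det[w_b(z_a)]_{a,b=1,\ldots,N}.
\end{equation}
It is a cyclic P\'olya ensemble with weight $\omega$ if $w_b=D^{b-1}\omega$, where
\begin{equation}\label{weight}
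\omega,D\omega,\ldots,D^{N-1}\omega\in L^1(\Sone),\qquad
\overline{\omega(z)}=z^{N-1}\omega(z),\qquad u_0\cdots u_{N-1}>0.
\end{equation}
\end{definition}

The last condition is the convention of~\cite{KLZF} that the normalisation
$\prod_{j=0}^{N-1}j!\,u_j$ is positive. Derivatives are meant in the weak sense,
so that one may integrate by parts, as is done in~\cite{KLZF}. This gives
\begin{equation}\label{parts}
\int z^s\,(D^k\omega)(z/x)\,dm(z)=s^ku_sx^s
\qquad(s\in\Z,\ x\in\Sone,\ 0\le k<N).
\end{equation}
We write $(w*\omega)(z)=\int w(x)\omega(z/x)\,dm(x)$ for convolution on $\Sone$.

Let $\A$ be the space of symmetric Laurent polynomials in $N$ variables. For
$F\in\A$ and $X\in\U(N)$, let $F(X)$ be the value of $F$ at the eigenvalues of
$X$. Points of $\Sone^N$ are identified with diagonal matrices. A random unitary
matrix $W$ has the eigenvalue density~\eqref{density} if and only if
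\begin{equation}\label{test}
\E F(W)=c\int\Delta(z)F(z)\prod_{b=1}^Nw_b(z_b)\,dm(z)
\qquad\text{for all }F\in\A.
\end{equation}
Indeed, the right side is the integral of $F$ against~\eqref{density}, since
$\Delta F$ is antisymmetric and so the $N!$ terms of the determinant contribute
equally. For a symmetric measure, the integrals of all $F\in\A$ give all Fourier
coefficients and hence determine the measure.

\subsection{Averages over an Invariant Matrix}\label{sec:average}

Order $\Z^N$ lexicographically, and let $\deg G\in\Z^N$ be the largest exponent
that occurs in the Laurent polynomial $G$, with $\deg0=-\infty$. Degrees add under
multiplication. For integers $s_1<\cdots<s_N$ define the Schur function
\[
\chi_s(z)=\det[z_b^{s_a}]_{a,b=1,\ldots,N}\big/\Delta(z).
\]
The numerators are a basis of the antisymmetric Laurent polynomials, and have the
distinct degrees $(s_N,\ldots,s_1)$. So the $\chi_s$ are a basis of $\A$ with
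distinct degrees. The numerators are also orthogonal in $L^2(m)$, with squared
norm $N!$. By the Haar eigenvalue density, the $\chi_s$ are therefore orthonormal
for $\langle F,G\rangle=\int F(X)\overline{G(X)}\,dX$, where $dX$ is the
normalised Haar measure on $\U(N)$.

\begin{proposition}[Invariant Averages are Diagonal]\label{prop:diagonal}
For an invariant $U\in\U(N)$ put $T_UF(X)=\E F(UX)$. Then $T_U$ maps $\A$ to
itself, and $T_U\chi_s=\lambda_s\chi_s$ for some numbers $\lambda_s$.
\end{proposition}

\noindent{\bf Proof of Proposition~\ref{prop:diagonal}:}

We first show that $T_U$ does not raise degrees. The elementary symmetric
function $e_k$ of the eigenvalues is the sum of the principal $k\times k$ minors.
For $A\in\U(N)$ and diagonal $x$ this gives
\[
e_k(Ax)=\sum_{|I|=k}\det[A_{ij}]_{i,j\in I}\,\prod_{i\in I}x_i .
\]
So $e_k(Ax)$ has degree at most $\deg e_k$ in $x$, and $e_N(Ax)=\det A\cdot e_N(x)$.
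Now each $F\in\A$ is a linear combination of products $e_1^{n_1}\cdots e_N^{n_N}$
of degree at most $\deg F$, in which only $n_N$ may be negative. This is the usual
algorithm: clear denominators by a power of $e_N$, cancel the leading monomial
$z^\nu$ by a multiple of $e_1^{\nu_1-\nu_2}e_2^{\nu_2-\nu_3}\cdots e_N^{\nu_N}$,
and repeat. Hence $F(Ax)$ is a Laurent polynomial in $x$ of degree at most
$\deg F$, and so is its average $T_UF(x)$. By the invariance of $U$ we have
$T_UF(VXV^{-1})=T_UF(X)$. Thus $T_UF\in\A$ and $\deg T_UF\le\deg F$.

It follows that $T_U\chi_s$ is a combination of those $\chi_t$ with
$\deg\chi_t\le\deg\chi_s$, and the same holds for $U^{-1}$. The substitution
$X\mapsto U^{-1}X$ in the Haar integral gives
\[
\langle T_U\chi_s,\chi_t\rangle=\langle\chi_s,T_{U^{-1}}\chi_t\rangle .
\]
The left side vanishes if $\deg\chi_t>\deg\chi_s$, and the right side vanishes if
$\deg\chi_t<\deg\chi_s$. Only $t=s$ remains.
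\hfill$\square$

\subsection{Products with a Cyclic P\'olya Ensemble}\label{sec:products}

We use l'H\^opital's rule in the following form. For $x\in\Sone^N$ let $k_b$ be
the number of indices $a<b$ with $x_a=x_b$, and set
$L_xG=\prod_b(z_b\partial_{z_b})^{k_b}G(z)|_{z=x}$. Then, for $F\in\A$,
\begin{equation}\label{hopital}
L_x(\Delta F)=F(x)\,L_x\Delta,\qquad
L_x\Delta=\det[(a-1)^{k_b}x_b^{a-1}]_{a,b=1,\ldots,N}\neq0,
\end{equation}
with $0^0=1$. The first equality holds because $\sum_bk_b$ factors of $\Delta$
vanish at $x$, so that every derivative must fall on $\Delta$. The determinant is
non-zero because a linear relation between its rows would give a non-zero
polynomial of degree less than $N$ with the $N$ zeros $x_1,\ldots,x_N$, counted
with multiplicity.

\begin{proposition}[Multiplication as Convolution]\label{prop:key}
If $U$ is a cyclic P\'olya ensemble with weight $\omega$, then~\eqref{key} holds
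for all $F\in\A$ and $x\in\Sone^N$.
\end{proposition}

\noindent{\bf Proof of Proposition~\ref{prop:key}:}

By linearity we may take $F=\chi_s$. The left side of~\eqref{key} is then
$\lambda_s\det[x_b^{s_a}]$, and by~\eqref{parts} the integral on the right is
$\det[u_{s_a}x_b^{s_a}]$. So we must show that
\begin{equation}\label{eigenvalue}
\lambda_s=\frac{u_{s_1}\cdots u_{s_N}}{u_0\cdots u_{N-1}}.
\end{equation}
Evaluate $T_U\chi_s=\lambda_s\chi_s$ at the identity matrix $\one$.
By~\eqref{test} and~\eqref{parts},
\[
\lambda_s\chi_s(\one)=\E\chi_s(U)=c\det[s_a^{b-1}u_{s_a}]
=c\,\Delta(s)\,u_{s_1}\cdots u_{s_N}.
\]
At $x=\one$ we have $k_b=b-1$, so~\eqref{hopital} gives
$\chi_s(\one)L_\one\Delta=L_\one\det[z_b^{s_a}]=\Delta(s)\ne0$. Hence $\lambda_s$
equals $u_{s_1}\cdots u_{s_N}$ times a constant independent of $s$. For
$s=(0,\ldots,N-1)$ we have $\chi_s=1$ and $\lambda_s=1$, which fixes the constant
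as in~\eqref{eigenvalue}.
\hfill$\square$

\begin{theorem}[Eigenvalue Densities of Products]\label{thm:products}
Let $U$ be a cyclic P\'olya ensemble with weight $\omega$, and let $W\in\U(N)$ be
independent of $U$.
\begin{enumerate}
\item If $W$ is a cyclic polynomial ensemble with weights $w_b$, then $UW$ is a
cyclic polynomial ensemble with weights $w_b*\omega$.
\item If $W$ is a cyclic P\'olya ensemble with weight $\widehat\omega$, then $UW$
is a cyclic P\'olya ensemble with weight $\widehat\omega*\omega$.
\item Let $W=VXV^{-1}$, where $V$ is Haar distributed and $X$ is fixed with
eigenvalues $x_1,\ldots,x_N$. Then $UW$ is a cyclic polynomial ensemble. If the
$x_b$ are distinct, its eigenvalue density is
\begin{equation}\label{fixed}
\frac{1}{N!\,u_0\cdots u_{N-1}}\,\frac{\Delta(z)}{\Delta(x)}\,
\det[\omega(z_a/x_b)]_{a,b=1,\ldots,N}.
\end{equation}
For arbitrary $x$ the same formula holds with $L_x\Delta$ in place of $\Delta(x)$
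and $(D^{k_b}\omega)(z_a/x_b)$ in place of $\omega(z_a/x_b)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{thm:products}:}

In each case $UW$ is invariant and $\E F(UW)=\E\,T_UF(W)$. We verify the
criterion~\eqref{test}.

(1) Multiply~\eqref{key} by $c\prod_bw_b(x_b)$, with $c$ the constant of $W$, and
integrate over $x$. By~\eqref{test} applied to $T_UF\in\A$, the left side becomes
$\E F(UW)$. Fubini's theorem on the right gives
\[
\E F(UW)=\frac{c}{u_0\cdots u_{N-1}}
\int\Delta(z)F(z)\prod_{b=1}^N(w_b*\omega)(z_b)\,dm(z).
\]

(2) Apply (1) and use $(D^k\widehat\omega)*\omega=D^k(\widehat\omega*\omega)$. This
also gives the first condition in~\eqref{weight} for $\widehat\omega*\omega$. The
second follows from $x^{N-1}(z/x)^{N-1}=z^{N-1}$, and the third holds because
Laurent coefficients multiply under convolution.

(3) Here $\E F(UW)=T_UF(x)$. For distinct $x_b$, divide~\eqref{key} by
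$\Delta(x)$. In general, both sides of~\eqref{key} are Laurent polynomials in the
diagonal entries, and we apply $L_x$ to them. Using~\eqref{hopital} on the left,
and~\eqref{parts} for each monomial of $\Delta F$ on the right, we find
\[
(L_x\Delta)\,\E F(UW)=\frac{1}{u_0\cdots u_{N-1}}
\int\Delta(z)F(z)\prod_{b=1}^N(D^{k_b}\omega)(z_b/x_b)\,dm(z).
\]
Division by $L_x\Delta\ne0$ gives~\eqref{test}.
\hfill$\square$

\begin{remark}[Reality of the Weights]\label{rem:real}
In~\cite{KLZF} the weights of a cyclic polynomial ensemble are also normalised by
$\overline{w(z)}=z^{N-1}w(z)$ and by a choice of overall sign. Part (1) preserves
both conventions: the first as in the proof of (2), and the second because
$u_0\cdots u_{N-1}>0$. In part (3) they are met after replacing $D$ by
$i(D-\frac{N-1}2)$ and multiplying the $b$-th weight by a suitable square root of
$x_b^{1-N}$. These column operations change the determinant only by a constant
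factor.
\end{remark}

\subsection{Uniqueness of the Weight}\label{sec:unique}

From the preceding subsections we use only Definition~\ref{def:ensembles}
and~\eqref{parts}.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:unique}:}

Put $f_b=D^{b-1}\omega_2$. As the densities agree, there is a constant $c$ with
\[
\det[f_b(z_a)]=c\,\det[D^{b-1}\omega_1(z_a)]\qquad\text{almost everywhere.}
\]
The left side is not the zero function, so the $f_b$ are linearly independent in
$L^1(\Sone)$, and there are bounded functions $\phi_a$ with
$\int\phi_af_b\,dm=\delta_{ab}$. Fix $j$, multiply both sides by
$\prod_{a\ne j}\phi_a(z_a)$, and integrate over all variables except $z_j$. The
left side becomes $f_j(z_j)$, and the right side becomes a linear combination of
the $D^{b-1}\omega_1(z_j)$. Thus there are polynomials $q_k$ of degree less than
$N$ with
\[
D^k\omega_2=q_k(D)\omega_1\qquad(k=0,\ldots,N-1).
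\]

Suppose that $q_0$ has degree $d\ge1$, and let $u_s$ be the Laurent coefficients
of $\omega_1$. By~\eqref{parts}, the cases $k=0$ and $k=N-d$ give
\[
\bigl(s^{N-d}q_0(s)-q_{N-d}(s)\bigr)\,u_s=0\qquad(s\in\Z).
\]
The polynomial in brackets has degree exactly $N$. Yet it vanishes at the $N+1$
points $0,\ldots,N-1,s_0$, since $u_s\ne0$ there. This contradiction shows that
$q_0$ is constant. As $\omega_2\ne0$, we get $\omega_1=C\omega_2$ with $C\ne0$.
The second condition in~\eqref{weight} makes $C$ real. The third gives $C^N>0$, so
that $C>0$ when $N$ is odd.
\hfill$\square$

\end{document}
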